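\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\J{\mathscr{J}}
\def\m{\mathfrak{m}}
\def\gr{\operatorname{gr}}
\def\su{\subseteq}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lie solvable Hopf algebras]{Lie solvable Hopf algebras and non-matrix polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an arbitrary Hopf algebra over an algebraically closed field of characteristic not $2$. We prove that $H$ is Lie solvable if and only if it is an extension of the Hopf algebra attached to an affine supergroup by a finite-dimensional local algebra. The dimension of this algebra is bounded in terms of the Lie derived length of $H$. In characteristic zero the same condition characterizes the Hopf algebras that satisfy a non-matrix polynomial identity.
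\end{abstract}

\maketitle

\section{Introduction}

A polynomial identity (PI) over a field $\F$ is non-matrix when it fails in $M_2(\F)$. Outside characteristic $2$, the basic examples are the identities of Lie solvability. Passi, Passman and Sehgal \cite{PPS} showed that in characteristic $p>2$ a group algebra $\F G$ is Lie solvable exactly when $G'$ is a finite $p$-group. Riley and Shalev \cite{RS} proved the analogue for restricted enveloping algebras, and Riley and Wilson \cite{RW} treated general non-matrix identities for both families. Usefi \cite{U} solved both problems for restricted Lie superalgebras. Ordinary Lie superalgebras are considered in \cite{BRU}, and smash products of enveloping algebras with group algebras in \cite{SU1}. We refer to \cite{BW} for a survey of identities in pointed Hopf algebras.

These results concern particular families, and their proofs use a group basis or a PBW basis. In this paper we characterize Lie solvability for \emph{all} Hopf algebras. We do not assume that the Hopf algebra is cocommutative, pointed or finitely generated, or that its antipode is bijective. Throughout, $\F$ is algebraically closed of characteristic not $2$. The first assumption costs nothing, since Lie solvability is insensitive to field extension.

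Supergroups appear in the answer, although the question involves no grading. Let $H$ be a Hopf algebra. By a \emph{sign} of $H$ we mean an algebra map $z:H\to\F$ whose convolution square is the counit $\e$. We allow $z=\e$. A sign gives a grading $H=\bigoplus_{i,j\in\Z_2}H_{ij}$, where
$$
H_{ij}=\{h\mid z(h_{(1)})h_{(2)}=(-1)^ih,\quad h_{(1)}z(h_{(2)})=(-1)^jh\}.
$$
Let $I_z$ be the ideal generated by the brackets
$$
(a,b)=ab-(-1)^{ii'+jj'}ba,\qquad a\in H_{ij},\ b\in H_{i'j'}.
$$
This is a Hopf ideal, and $I_\e$ is the commutator ideal. If we give $H_{ij}$ the parity $i+j$ and multiply the product $ab$ by $(-1)^{j(i'+j')}$, then $H/I_z$ becomes a supercommutative Hopf superalgebra, that is, the coordinate ring of an affine supergroup scheme. This is the dual of the correspondence in \cite[\S3.3]{AEG}. Our main result is the following.

\begin{thm}\label{main}
For any Hopf algebra $H$ the following are equivalent.
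\begin{enumerate}
\item $H$ is Lie solvable.
\item $I_z$ is nilpotent for some sign $z$.
\item For some sign $z$, the algebra $K$ of right coinvariants of $H\to H/I_z$ is finite-dimensional and local, and $I_z=K^+H$.
\end{enumerate}
Conditions {\rm(2)} and {\rm(3)} hold for the same signs, and then $H\cong K\otimes H/I_z$ as a left $K$-module. Moreover, $z$ can be chosen so that $\dim K$ and the nilpotency index of $I_z$ are bounded by a function of the Lie derived length of $H$ alone.
\end{thm}

\begin{thm}\label{nonmatrix}
In characteristic zero, a Hopf algebra satisfies a non-matrix PI if and only if it satisfies the conditions of Theorem \ref{main}.
\end{thm}

The sign cannot be dispensed with. Let $U$ be an infinite-dimensional space and let $H=\Lambda(U)\#\F C_2$, where the generator $g$ of $C_2$ anticommutes with $U$ and $\Delta u=u\otimes1+g\otimes u$. Then $I_z=0$ for the sign with $z(g)=-1$, but the commutator ideal is not nilpotent. The next corollary explains why no sign is seen in \cite{PPS,RS,SU1}.

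\begin{cor}\label{involutory}
If the antipode of $H$ satisfies $S^2=\mathrm{id}$, then $H$ is Lie solvable if and only if {\rm(2)} and {\rm(3)} hold with $z=\e$.
\end{cor}

For $H=\F G$ and $z=\e$ we have $K=\F G'$. For a restricted enveloping algebra $u(L)$ we have $K=u(L'_p)$, where $L'_p$ is the restricted ideal generated by $[L,L]$. So the corollary recovers the solvability theorems of \cite{PPS} and \cite{RS} in characteristic not $2$.

We point out two limits of these results. The enveloping algebra of a Lie superalgebra is in general only a Hopf superalgebra, so Theorem \ref{main} applies to its bosonization and does not contain the theorems of \cite{U}. Also, in characteristic $p$ there are non-matrix group algebras that are not Lie solvable (see \cite{RW,PPS}), and we do not classify non-matrix Hopf algebras in that case.

As in \cite{U}, we start from the theorem of Zalesskii and Smirnov and use Neumann's lemma on bilinear maps. In place of a PBW basis we use Radford's decomposition \cite{Ra} and skew derivations, a technique that goes back to Nichols \cite{Ni}. The sign is constructed in Section \ref{sec-sign}. Theorem \ref{main} is proved in Section \ref{sec-solvable} and its consequences in Section \ref{sec-nonmatrix}.

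\section{Preliminaries}

Algebras are associative and unital, \emph{affine} means finitely generated, and $[a,b]=ab-ba$. For an algebra $A$, let $\J(A)$ be the ideal generated by $[[[A,A],[A,A]],A]$. We need two known results. The first is due to Zalesskii and Smirnov, and independently to Sharma and Srivastava when $3$ is invertible. Both are quoted in this form in \cite[Theorems 4.2 and 4.3]{U}.

\begin{thm}[\cite{ZS,SS}]\label{ZS}
For every $\ell$ there is an integer $t\geq 1$ such that $\J(A)^t=0$ for every ring $A$ of Lie derived length at most $\ell$.
\end{thm}

\begin{thm}[\cite{Ne}]\label{Neumann}
Let $\beta:X\times Y\to W$ be bilinear. If $\dim\beta(x,Y)\leq n$ and $\dim\beta(X,y)\leq n$ for all $x$ and $y$, then the image of $\beta$ spans a space of dimension at most $n^2$.
\end{thm}

From now on $\ell$ bounds the derived length of the Lie solvable algebra under discussion, and $t$ is given by Theorem \ref{ZS}.

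\begin{lem}\label{principal}
In a Lie solvable algebra $A$, the ideal $P$ generated by a single commutator $[x,y]$ satisfies $P^{14t}=0$.
\end{lem}
\begin{proof}
It suffices to show that $P^{14}=0$ when $\J(A)=0$. Let $u\in[A,A]$ and $d=[u,\cdot\,]$. Then $d^2A$ and $[dA,dA]$ are central, and $u\,dA\su dA$. So for $w,w'\in dA$ the element $[uw,w']=u[w,w']+(dw')w$ is central. Applying $d$ gives $dw'\,dw=0$. Hence the ideal $A\,d^2A$ has square zero. It contains
$$2\,da\,db=d^2(ab)-(d^2a)b-a\,d^2b.$$
Since $dA\cdot A\su A\,dA$, the ideal $A\,dA$ has fourth power zero.

Apply this to $u=[x,y]$ and to $xu=[x,xy]$. Both elements become central modulo an ideal whose seventh power is zero. Modulo that ideal, $u^2=[xu,y]-x[u,y]=0$, so $P^2=0$.
\end{proof}

Thus the commutator ideal of a Lie solvable algebra annihilates every simple module. If the algebra is affine, this ideal is nilpotent, and all simple modules are one-dimensional by the Nullstellensatz.

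\begin{lem}\label{affine}
A Lie solvable Hopf algebra $H$ is the directed union of its affine Hopf subalgebras.
\end{lem}
\begin{proof}
Any finite subset of $H$ lies in the span of the entries of a matrix $c$ with $\Delta c_{ab}=\sum_kc_{ak}\otimes c_{kb}$ and $\e(c_{ab})=\delta_{ab}$. The transpose $c'$ of $S(c)=c^{-1}$ is another such matrix. Let $B$ be the sub-bialgebra generated by the entries of $c$ and $c'$. Then $c'$ is invertible modulo the commutator ideal of $B$, which is nilpotent. So $c'$ is invertible over $B$. Its inverse is $S(c')$, whence $S(B)\su B$.
\end{proof}

The characters (algebra maps $H\to\F$) of a Hopf algebra $H$ form a group $G$ under convolution. For $g\in G$ put $\m_g=\ker g$, so that $H^+=\m_\e$. The formulas $l_g(h)=g(h_{(1)})h_{(2)}$ and $r_g(h)=h_{(1)}g(h_{(2)})$ define algebra automorphisms, and every $l_g$ commutes with every $r_{g'}$.

Fix a sign $z$. Then $\sigma=l_zr_z$ is a Hopf algebra automorphism, and $g\sigma=zgz$. Elements of $H_{00}+H_{11}$ are called \emph{even}, and elements of $H_{10}+H_{01}$ are called \emph{odd}; these are the eigenspaces of $\sigma$. A character that commutes with $z$ vanishes on odd elements, and hence on $I_z$. If $z\neq\e$, then $\e-z$ is nonzero and is supported on $H_{11}$, so we can fix
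$$e\in H_{11}\quad\text{with}\quad \e(e)=1.$$

\emph{Homogeneous} refers to the components $H_{ij}$. We write $\langle a,b\rangle=(-1)^{ii'+jj'}$ for $a\in H_{ij}$ and $b\in H_{i'j'}$. Then $(a,b)=\pm(b,a)$, and
\begin{equation}\label{leibniz}
(a,bc)=(a,b)c+\langle a,b\rangle\, b(a,c),\qquad (ab,c)=a(b,c)+\langle b,c\rangle(a,c)b .
\end{equation}
In particular $I_z=(H,H)H$. We also have $\Delta H_{ij}\su\sum_kH_{ik}\otimes H_{kj}$, which gives
\begin{equation}\label{coproduct}
\Delta((a,b))=\sum (a_{(1)},b_{(1)})\otimes a_{(2)}b_{(2)}\pm b_{(1)}a_{(1)}\otimes(a_{(2)},b_{(2)}).
\end{equation}
Since $\e(I_z)=0$ and $S(H_{ij})\su H_{ji}$, the ideal $I_z$ is indeed a Hopf ideal.

A \emph{Hopf filtration} is a chain of ideals $H=F_0\supseteq F_1\supseteq\cdots$ such that $F_1$ is a Hopf ideal, $F_iF_j\su F_{i+j}$, and $\Delta F_n\su\sum_iF_i\otimes F_{n-i}$. Then $\gr H$ is a bialgebra that projects onto the Hopf algebra $\bar H=H/F_1$. Let $R=\bigoplus R_n$ be its algebra of right coinvariants and put $V=R_1$. We recall the following facts from \cite{Ra}.

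The algebra $R$ is an $\bar H$-module algebra under the adjoint action, and multiplication $R\otimes\bar H\to\gr H$ is bijective. Hence
$$R\cong \gr H/(\gr H)\bar H^+,\qquad R_n\cong F_n/(F_{n+1}+F_nH^+).$$
The first isomorphism makes $R$ a left $\gr H$-module, on which $R$ acts by left multiplication and $\bar H$ by the adjoint action. For $v\in V$ we have $\Delta v=v\otimes1+v_{(-1)}\otimes v_{(0)}$, where the second term lies in $\bar H\otimes V$. If $F_n=J^n$ for a Hopf ideal $J$, then $R_n\cong J^n/J^nH^+$ and $V$ generates $R$.

\begin{lem}\label{chain}
Let $v_1,\dots,v_n\in V$. Suppose that for each $i$ there is an $\bar H$-submodule $U_i$ of $V$ that contains $v_1,\dots,v_{i-1}$ but not $v_i$.
\begin{enumerate}
\item $v_n\cdots v_1\neq0$.
\item Suppose also that $z$ is a character of $\bar H$ with $\m_z\cdot v_i\su U_i$ and $l_z(v_i)=v_i$ for all $i$. Then some linear form on $R_n$ takes the value $1$ on the product of $v_1,\dots,v_n$ in every order.
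\end{enumerate}
\end{lem}
\begin{proof}
Choose $\lambda\in V^*$ with $\lambda(U_n)=0$ and $\lambda(v_n)=1$. Extend it to $\gr H$ by $\lambda(vh)=\lambda(v)\e(h)$ in degree $1$ and by zero in other degrees. Put $\partial=(\lambda\otimes\mathrm{id})\Delta$. Let $w$ and $w'$ be products of elements among $v_1,\dots,v_{n-1}$. Since $U_n$ is a submodule, only the factor $v_n$ contributes to
$$\partial(wv_nw')=\lambda(w_{(-1)}\cdot v_n)\,w_{(0)}w'.$$
For $w=1$ this equals $w'$. Under the hypotheses of (2) it equals $l_z(w)w'=ww'$ for every $w$. Both assertions follow by induction.
\end{proof}

\begin{lem}\label{finite}
Let $J$ be a Hopf ideal of a Lie solvable Hopf algebra $H$, with $J^N=0$. For the $J$-adic filtration, $\dim V<N$ and $\dim R\leq N^N$.
\end{lem}
\begin{proof}
Extend scalars to an algebraically closed field of cardinality greater than $\dim H$. A simple module is then a field extension of dimension less than this cardinality, so it is one-dimensional. By Lemma \ref{chain}(1), the module $V$ has length less than $N$. Finally, $R=\sum_{n<N}V^n$.
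\end{proof}

\section{The sign}\label{sec-sign}

In this section $H$ is an affine Lie solvable Hopf algebra. We filter $H$ by the powers of its commutator ideal $I$. Then $\bar H=H/I$ is commutative, and $R$ is finite-dimensional by Lemma \ref{finite}. So $V=I/IH^+$ and $R$ decompose into generalized eigenspaces,
$$V=\bigoplus_{g\in G}V_g,\qquad R=\bigoplus_{\chi\in G}R^\chi,\qquad V_gR^\chi\su R^{g\chi}.$$

\begin{prop}\label{sign}
There is a sign $z$ with the following properties.
\begin{enumerate}
\item $z$ is central in $G$, and $\dim V_g\leq 9t$ for every $g\neq\e,z$.
\item If $z\neq\e$, the subspace $V_z^+$ of $V_z$ fixed by $\sigma$ has dimension less than $3t$.
\item If $\theta\in H^*$ satisfies $\theta(ab)=\theta(a)\e(b)+\e(a)\theta(b)$ and $\theta\sigma=-\theta$, then $\theta=0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\dim V_g\leq9t$ for all $g\neq\e$, we take $z=\e$. Otherwise, choose $z\neq\e$ with $\dim V_z>9t$.

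Let $A$ be the image of $\gr H$ in $\operatorname{End}R$. Multilinear identities pass from $H$ to $A$, so $\J(A)^t=0$. The algebra $A$ contains the projections $P_\chi$ onto the $R^\chi$. If $v\in V_g$ and $g\neq\e$, then $vP_\chi=[P_{g\chi},vP_\chi]\in[A,A]$.

\smallskip
\noindent\emph{Step 1. $z$ is a sign and {\rm(1)} holds.}
Let $v\in V_g$ and $v'\in V_{g'}$, where none of $g$, $g'$, $g'g$ equals $\e$. Then
$$v'vP_\chi=[[v'P_{g\chi},vP_\chi],P_\chi]\in\J(A).$$
Summing over $\chi$ gives $v'v\in\J(A)$.

List the characters $g\neq\e$, each one $\dim V_g$ times. Suppose the list contains $t$ disjoint pairs whose products differ from $\e$. Arrange them, pair after pair, as $g_1,\dots,g_{2t}$. Fix a basis of each $V_g$ adapted to a composition series, and let $v_i$ be the first basis vector of $V_{g_i}$ not used before. Then $v_{2t}\cdots v_1\neq0$ by Lemma \ref{chain}(1). But this product acts on $R$ as an element of $\J(A)^t=0$, a contradiction.

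So we can delete at most $2t-2$ entries from the list in such a way that any two remaining entries are mutually inverse. At least two copies of $z$ remain. Hence $z^2=\e$, and $\sum_{g\neq\e,z}\dim V_g\leq2t-2$. The automorphisms $l_gr_{g^{-1}}$ preserve $I$ and $H^+$, and they permute the summands of $V$ by conjugating their indices. Thus all conjugates of $z$ have multiplicity greater than $9t$, and $z$ is central.

\smallskip
\noindent\emph{Step 2. Property {\rm(2)} holds.}
For $v_1,v_2,v_3\in V_z$ we have
$$(v_1v_2v_3+v_3v_2v_1)P_\chi=[[v_1P_\chi,v_2P_{z\chi}],v_3P_\chi].$$
Hence $v_1v_2v_3+v_3v_2v_1\in\J(A)$.

The series $\m_z^iV_z$ is stable under $\sigma$, so it refines to a $\sigma$-stable composition series. Choose an adapted basis of $\sigma$-eigenvectors. If $\dim V_z^+\geq3t$, let $v_1,\dots,v_{3t}$ be basis vectors fixed by $\sigma$, taken in increasing order. Since $r_z$ fixes right coinvariants, $l_z(v_i)=v_i$. So Lemma \ref{chain}(2) applies, and its linear form takes the value $2^t\neq0$ on
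$$\prod_{j=1}^t(v_{3j-2}v_{3j-1}v_{3j}+v_{3j}v_{3j-1}v_{3j-2}).$$
This contradicts $\J(A)^t=0$.

\smallskip
\noindent\emph{Step 3. Property {\rm(3)} holds.}
Suppose $\theta\neq0$. The derivation $\delta(h)=\theta(h_{(1)})h_{(2)}-h_{(1)}\theta(h_{(2)})$ preserves $I$ and $H^+$ and anticommutes with $\sigma$. In particular it acts on $V$. In the convolution algebra $z\theta z=-\theta$, so $z\circ\delta=\theta z-z\theta=2\theta z\neq0$. This form vanishes on even elements. Hence there is an odd $c$ with $z(\delta c)\neq0$, and the even element $\delta c$ acts invertibly on $V_z$.

Let $P$ be the projection of $V$ onto $V_z$, and let $V_z^-$ be the $(-1)$-eigenspace of $\sigma$ in $V_z$. For $v\in V_z^-$,
$$(\delta c)\cdot v=P\delta(c\cdot v)-c\cdot P\delta v,$$
and both $c\cdot v$ and $P\delta v$ lie in $V_z^+$. Therefore $\dim V_z^-\leq2\dim V_z^+$. By Step 2, $\dim V_z<9t$, contrary to the choice of $z$.
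\end{proof}

\section{Lie solvability}\label{sec-solvable}

The main work is to obtain a bound that does not depend on the number of generators. Put
$$m=(58t)^2+18t,\qquad N=56mt.$$

\begin{prop}\label{bound}
Let $H$ be an affine Lie solvable Hopf algebra and let $z$ be as in Proposition \ref{sign}. Then $I_z^N=0$.
\end{prop}

We keep these hypotheses until the proposition is proved, and we write $J=I_z$ and $\J=\J(H)$. As $z$ is central, every character vanishes on odd elements and on $J$. Hence $J$ is nilpotent, by the Nullstellensatz for $H/I$. To bound the index we shall show that $J$ is locally generated by boundedly many commutators.

Let $F_n$ be the span of all expressions formed from homogeneous elements by products and brackets $(\,,)$ in which at least $n$ brackets occur. This is a graded version of Kapranov's filtration \cite{Ka}. We have
$$F_1=J,\qquad F_2=J^2+H(H,J)H,\qquad (F_i,F_j)\su F_{i+j+1}.$$
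It is a Hopf filtration, by \eqref{coproduct} and induction on the length of an expression. Its degree one coinvariants form the space $W=J/(F_2+JH^+)$. Step 2 below is modelled on \cite[Lemma 4.6]{U}. Step 3 is a calculation in a solvable Poisson algebra; compare \cite{SU2}.

\begin{lem}\label{W}
$\dim W\leq(58t)^2$.
\end{lem}
\begin{proof}
Let $\bar c$ denote the image in $W$ of $c\in J$, and put $\beta(x,y)=\overline{(x,y)}$. These elements span $W$. For homogeneous $x$ we have $\beta(H,x)=\beta(x,H)$. By Theorem \ref{Neumann}, it suffices to bound $\dim\beta(x,H)$ by $10t$ for $x\in H_{00}$, by $20t$ for $x\in H_{11}$, and by $14t$ for $x$ in $H_{10}$ or $H_{01}$.

\smallskip
\noindent\emph{Step 1. If $c_1,\dots,c_n\in J$ are homogeneous and $\bar c_1,\dots,\bar c_n$ are linearly independent, then $c_n\cdots c_1\notin F_{n+1}$.}

We use the algebra $R$ of the filtration $F$. For $c\in J\cap H_{ij}$ we have $hc\equiv c\,l_z^ir_z^j(h)$ modulo $F_2$. So $\bar c$ is an eigenvector of $H$ with character $z^{i+j}$, and Lemma \ref{chain}(1) gives $\bar c_n\cdots\bar c_1\neq0$.

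Write the class of $c$ in $F_1/F_2$ as $\sum v_kh_k$, with $v_k\in W$ and $h_k\in\bar H$. It sends an eigenvector $w\in R$ with character $z^s$ to
$$\sum z^s(h_k)v_kw=\overline{r_z^s(c)}\,w=\pm\bar c\,w.$$
The result is again an eigenvector whose character is a power of $z$. So the class of $c_n\cdots c_1$ in $F_n/F_{n+1}$ sends $1\in R$ to $\pm\bar c_n\cdots\bar c_1\neq0$.

\smallskip
\noindent\emph{Step 2. If $x\in H_{00}$, then $\beta(x,H_{10})$ and $\beta(x,H_{01})$ have dimension less than $3t$.}

Put $D=[x,\cdot\,]=(x,\cdot\,)$. Since $x\,DH\su DH\su[H,H]$, the element
\begin{equation}\label{theta}
\begin{split}
\Theta(w,w',y)&=[[xw,w'],y]-x[[w,w'],y]\\
&=(Dy)[w,w']+[(Dw')w,y]
\end{split}
\end{equation}
lies in $\J$ for all $w,w'\in DH$ and $y\in H$.

Take $y=y_1$, $w=Dy_2$ and $w'=Dy_3$, with all $y_i$ in $H_{10}$ or all in $H_{01}$. Then $(Dw')w\in F_3\cap H_{00}$, so the last term of \eqref{theta} lies in $F_4$. Also $[w,w']=2ww'-(w,w')\equiv2ww'$ modulo $F_3$. Hence
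$$Dy_1\,Dy_2\,Dy_3\in(\J\cap F_3)+F_4 .$$
As $\J^t=0$, a product of $3t$ such elements $Dy_i$ lies in $F_{3t+1}$. Now apply Step 1.

\smallskip
\noindent\emph{Step 3. If $x\in H_{00}$, then $\dim\beta(x,H_{00}+H_{11})<4t$.}

On the even subalgebra the two brackets agree. Let $w,w'\in DH$ and $y$ be even. Expanding the second line of \eqref{theta}, we get
\begin{align*}
\Theta(xw,w',y)-x\Theta(w,w',y)
&=2(Dy)(Dw')w\\
&\quad-(D^2y)[w,w']-[(D^2w')w,y].
\end{align*}
The last two terms lie in $F_5$. Thus $Dy_1\,D^2y\,Dy_4\in\J+F_5$ for all even $y_1,y,y_4$. Substitute $y=y_2y_3$ and use
$$D^2(y_2y_3)=(D^2y_2)y_3+2Dy_2\,Dy_3+y_2D^2y_3 .$$
Even elements commute in $\gr H$, so the two outer terms contribute elements of $\J+F_5$. It follows that
$$Dy_1\,Dy_2\,Dy_3\,Dy_4\in(\J\cap F_4)+F_5,$$
and we conclude as in Step 2.

\smallskip
\noindent\emph{Step 4. The remaining components.}

Here $z\neq\e$. If $x\in H_{11}$, then \eqref{leibniz} gives $\beta(x^2,y)=\pm2\e(x)\beta(x,y)$ for homogeneous $y$. So $\dim\beta(x,H)<10t$ whenever $\e(x)\neq0$, because $x^2\in H_{00}$. Every element of $H_{11}$ is a sum of two such elements.

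Finally, let $x$ be homogeneous and odd, and put $u=[x,e]=2xe-(x,e)$. Then
$$\beta(u,y)=2\beta(xe,y)=\pm2\beta(x,y),$$
by \eqref{leibniz} and since odd elements annihilate $W$. All the brackets $(u,y)$ lie in $HuH$. By Lemma \ref{principal} and Step 1, $\dim\beta(x,H)<14t$.
\end{proof}

For $g\in G$, let $T_g$ be the dual of $J/(\m_gJ+JH^+)$. It consists of the forms $\lambda$ on $J$ such that $\lambda(hch')=g(h)\lambda(c)\e(h')$. Since $g\sigma=g$, we have $T_g=T_g^0\oplus T_g^1$, where $T_g^s=\{\lambda\mid\lambda\sigma=(-1)^s\lambda\}$.

\begin{lem}\label{top}
$T_\e^1=0$, and $\dim T_g\leq m$ for all $g$.
\end{lem}
\begin{proof}
If $z=\e$, then all $T_g^1$ vanish and we need only consider $s=0$. Let $\lambda\in T_g^s$. For homogeneous $h\in H$ and $c\in J$ we have
\begin{equation}\label{lambda}
\lambda((h,c))=(g(h)-z^s(h))\,\lambda(c).
\end{equation}
Indeed, both sides vanish unless $h$ is even and $c$ has parity $s$, and in that case $\langle h,c\rangle\e(h)=z^s(h)$.

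If $g=z^s$, it follows that $\lambda$ vanishes on $F_2+JH^+$. So $\dim T_g^s\leq\dim W$.

Suppose $g\neq z^s$, and fix an even homogeneous $h$ with $g(h)\neq z^s(h)$. Define $\phi\in H^*$ by $\phi(a)=\lambda((h,a))$. By \eqref{lambda}, the restriction of $\phi$ to $J$ is a fixed nonzero multiple of $\lambda$. Moreover $\phi\sigma=(-1)^s\phi$. Since $g$ vanishes on odd elements, \eqref{leibniz} gives
$$\phi(ab)=\phi(a)\e(b)+g(a)\phi(b).$$
If $g=\e$ and $s=1$, then $\phi=0$ by Proposition \ref{sign}(3). Thus $T_\e^1=0$.

Now let $g\neq\e$. Then $\phi$ induces a form on $V=I/IH^+$ that vanishes on $V_{g'}$ for $g'\neq g$. If this form is zero, then for all $a,b\in H$,
$$0=\phi([a,b])=(g-\e)(a)\,\phi(b)-(g-\e)(b)\,\phi(a).$$
In that case $\phi$ is a multiple of $g-\e$, so it vanishes on $J$ and $\lambda=0$. Therefore $T_g^s$ embeds in $V_g^*$, and for $z\neq\e$ the space $T_z^0$ embeds in $(V_z^+)^*$. The bound follows from Proposition \ref{sign} and Lemma \ref{W}.
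\end{proof}

\begin{lem}\label{generators}
Let $\Sigma$ be a finite subset of $G\times G$. There is an ideal $Q\su J$, generated by $4m$ ordinary commutators, such that $J=Q+\m_\chi J+J\m_\psi$ for all $(\chi,\psi)\in\Sigma$.
\end{lem}
\begin{proof}
Consider the commutators $[a,b]$ with $(a,b)$ in one of the four spaces
$$H\times J,\qquad H_{00}\times H,\qquad H_{11}\times H_{11},\qquad H_{10}\times H_{01}.$$
They all lie in $J$. We claim that they span $J/(\m_gJ+JH^+)$ for every $g$.

Suppose that $0\neq\lambda\in T_g$ vanishes on them. The first family forces $g=\e$. By Lemma \ref{top}, $\lambda$ then vanishes on odd elements. The only brackets of homogeneous elements left to check are $(x,x')$ with $x,x'$ both in $H_{10}$ or both in $H_{01}$. Here
$$[x,ex']=(x,e)x'-e(x,x').$$
The left side belongs to the fourth family up to sign, and $\e(x')=0$. So $\lambda((x,x'))=0$. As $J=(H,H)H$, we get $\lambda=0$, which proves the claim.

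Since $z$ is central in $G$, the automorphism $r_\psi$ preserves each $H_{ij}$ and $J$. It therefore preserves the four families, and it maps $\m_\chi J+J\m_\psi$ onto $\m_{\chi\psi^{-1}}J+JH^+$. So each space $J/(\m_\chi J+J\m_\psi)$ has dimension at most $m$ and is spanned by our commutators.

Let $X$ be the product of $m$ copies of each of the four spaces. A point of $X$ determines $4m$ commutators. For each $(\chi,\psi)\in\Sigma$ they span $J/(\m_\chi J+J\m_\psi)$ wherever a suitable minor is nonzero, and this minor is a nonzero polynomial function on $X$. As $\F$ is infinite, some point of $X$ works for all of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
We now use the $J$-adic filtration. The left $H$-module $R=\bigoplus J^n/J^nH^+$ is finite-dimensional by Lemma \ref{finite}. Let $\mathfrak a\supseteq J$ be its annihilator. Since $J/J^2\cong R_1\otimes\bar H$ as a right module, the bimodule $J/J\mathfrak a$ is finite-dimensional. Its composition factors are given by a finite set $\Sigma$ of pairs of characters.

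Choose $Q$ by Lemma \ref{generators}. The bimodule $J/(Q+J\mathfrak a)$ has no simple quotient, so $J=Q+J\mathfrak a$. As $\mathfrak aJ^{n-1}\su J^{n-1}H^+$, we obtain $J^n=QJ^{n-1}+J^nH^+$. By induction,
$$J^n=Q^n+J^nH^+ .$$
Lemma \ref{principal} gives $Q^N=0$. Hence $R_N=0$ and $J^N/J^{N+1}\cong R_N\otimes\bar H=0$. Since $J$ is nilpotent, $J^N=0$.
\end{proof}

To remove the finite generation hypothesis we need to know that the sign is essentially unique.

\begin{lem}\label{unique}
Let $z\neq z'$ be signs of an affine Lie solvable Hopf algebra $H$. If $I_z^N=I_{z'}^N=0$, then $I_\e^{2N}=0$.
\end{lem}
\begin{proof}
Both signs vanish on the nilpotent Hopf ideal $I_z+I_{z'}$. So it suffices to show that $H$ is commutative when $I_z=I_{z'}=0$. We may assume that $z\neq\e$.

A homogeneous odd element for either sign has square zero, so it is killed by every character. Hence $z$ and $z'$ are central in $G$, and the two gradings are compatible. Let $a\neq0$ have degree $(i,j)$ for $z$ and degree $(i',j')$ for $z'$. For every $b\in H$,
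$$l_z^ir_z^j(b)\,a=ab=l_{z'}^{i'}r_{z'}^{j'}(b)\,a .$$
The left annihilator of $a$ lies in a maximal left ideal, and hence in some $\m_\chi$. Thus $z^i\chi z^j=(z')^{i'}\chi (z')^{j'}$, that is, $z^{i+j}=(z')^{i'+j'}$. Since $z\neq\e,z'$, this forces $i+j=0$. So all elements of $H$ are even for $z$, and they commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$: If $I_\e^{2N}=0$, take $z=\e$. Otherwise, by Lemma \ref{affine}, some affine Hopf subalgebra $B_0$ has $I_\e(B_0)^{2N}\neq0$. By Proposition \ref{bound} and Lemma \ref{unique}, each affine Hopf subalgebra $B\supseteq B_0$ has exactly one sign $z_B$ with $I_{z_B}(B)^N=0$. By uniqueness, these signs are compatible with restriction. They define a sign $z$ of $H$, and $I_z^N=0$. In both cases $I_z^{2N}=0$, and $N$ depends only on $\ell$.

$(2)\Rightarrow(1)$: In $A=H/I_z$, a commutator of homogeneous elements vanishes unless their degrees are $\{10,10\}$, $\{01,01\}$, $\{11,10\}$ or $\{11,01\}$. Hence $[A,A]\su A_{00}+A_{10}+A_{01}$. It follows that $[[A,A],[A,A]]$ lies in $A_{00}$, which is central. So $A$ is Lie solvable, and so is its nilpotent extension $H$.

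$(2)\Rightarrow(3)$: Put $J=I_z$ and use the $J$-adic filtration. It is a finite filtration of the right $\bar H$-comodule $H$, with cofree factors $R_n\otimes\bar H$. Cofree comodules are injective, so the filtration splits and $\gr K=R$. By the previous implication and Lemma \ref{finite}, $\dim K$ is finite and bounded in terms of the nilpotency index of $J$. The ideal $K^+=K\cap J$ is nilpotent, so $K$ is local. For any linear section $\gamma$ of $H\to\bar H$, the multiplication map $K\otimes\gamma(\bar H)\to H$ is bijective, because its associated graded map is. Under it $J$ corresponds to $K^+\otimes\gamma(\bar H)$, so $J=K^+H$.

$(3)\Rightarrow(2)$: The ideal $K^+$ of $K$ is nilpotent and stable under the left adjoint action of $H$. Thus $HK^+\su K^+H$, and $(K^+H)^n\su(K^+)^nH=0$ for large $n$.
\end{proof}

\section{Non-matrix PI and involutory Hopf algebras}\label{sec-nonmatrix}

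\begin{proof}[Proof of Theorem \ref{nonmatrix}]
Lie solvability is a non-matrix identity, since $M_2(\F)$ is not Lie solvable. The converse holds for every algebra in characteristic zero. This is a known consequence of Kemer's structure theory \cite{Ke}, which we recall.

A nonzero T-ideal $\Gamma$ contains a power of a finite intersection of verbally prime T-ideals that contain $\Gamma$. These are the ideals of identities of the algebras $M_n(\F)$, $M_n(E)$ and $M_{a,b}(E)$, where $E$ is the Grassmann algebra. Only $\F$, $E$ and $M_{1,1}(E)$ among these algebras do not contain $M_2(\F)$, and all three satisfy $[[[x_1,x_2],[x_3,x_4]],x_5]=0$. So if $H$ satisfies a non-matrix PI, then $\J(H)$ is nilpotent and $H$ is Lie solvable. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{involutory}]
Suppose that $I_z$ is nilpotent, and put $A=H/I_z$. We show that $S^2=\sigma$ on $A$. Take a finite-dimensional $A$-comodule with a basis of eigenvectors for $z$. Its matrix coefficients satisfy $c_{ab}\in A_{|a|,|b|}$, where $(-1)^{|a|}$ is the eigenvalue of the $a$-th basis vector. Commuting the two factors in $\sum_bS(c_{ab})c_{bd}=\delta_{ad}$ gives
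$$\sum_b(-1)^{|b|+|d|}c_{bd}\,S(c_{ab})=\delta_{ad}.$$
Also $\sum_bS^2(c_{bd})S(c_{ab})=\delta_{ad}$, and the transpose of $S(c)$ is invertible. Hence $S^2(c_{bd})=(-1)^{|b|+|d|}c_{bd}=\sigma(c_{bd})$. Such coefficients span $A$, which proves the claim.

If $S^2=\mathrm{id}$, it follows that all elements of $A$ are even, so $A$ is commutative. Thus $I_\e\su I_z$ is nilpotent, and the corollary follows from Theorem \ref{main}.
\end{proof}

\end{document}
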